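\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Percolation in the growing clusters model: Continuity of the Transition and Scaling Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the growing clusters (``touch and stop'') model on the square lattice, in which random seeds expand until they meet another cluster. Its percolation transition has been studied by simulation, with conflicting results. We prove that a transition exists and that the order parameter is a continuous function of the seed concentration on $(0,1)$. At every critical concentration, crossing probabilities of rectangles stay away from 0 and 1 at all large scales, and connection probabilities obey power law bounds. If the largest cluster has a fractal dimension $d_f$, then $1\le d_f<2$, the relation $\gamma/\nu+2\beta/\nu=2$ is exact, and $\nu\ge 2/d_f>1$. The model is not monotone, and the proofs rest on a substitute for the Harris--FKG inequality.
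\end{abstract}
\maketitle

\section{Introduction}

Percolation is the simplest setting in which local randomness produces a phase transition \cite{Stauffer,Grimmett}. Its order parameter $P_\infty$ is the probability that a given site lies in an infinite cluster. The transition is continuous if $P_\infty$ has no jump at the threshold $p_c$. One then expects $P_\infty$, the correlation length and the mean size of the finite clusters to behave as
\begin{equation}
P_\infty\sim(p-p_c)^\beta,\qquad \xi\sim|p-p_c|^{-\nu},\qquad S\sim|p-p_c|^{-\gamma}.
\end{equation}

The touch and stop rule goes back to Andrienko, Brilliantov and Krapivsky \cite{ABK}. Tsakiris, Maragakis, Kosmidis and Argyrakis simulated its lattice version \cite{T1,T2}. They reported a continuous transition at $p_c\simeq0.496$, with exponents different from those of standard percolation. Melchert \cite{Melchert} later found $p_c=0.4938(7)$ and exponents compatible with the standard ones. We know of no rigorous result on this transition. The continuum analogue, the lilypond model, does not percolate \cite{HM,DL,LP}.

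The difficulty is that an extra seed can reduce the occupied set. An isolated seed may grow, while two neighboring seeds never do. The dependence also has unbounded range. General results on crossing probabilities and continuity in the plane \cite{Tassion,KST,Baldasso} assume the Harris--FKG inequality, which is not available here. Results without it include crossing estimates for certain small perturbations of independent percolation \cite{BG} and the location of the threshold for Gaussian fields \cite{MRV}.

In this paper we prove that the transition exists and is continuous, and we derive exact relations for its exponents. The main step is the inequality $\PP(A\cap B)\ge[\PP(A)\PP(B)]^K$ for crossing events. We do not compute the exponents, and we do not prove that there is only one critical concentration. Our results hold at each of them.

\section{The Growing Clusters Model}

Let $|\cdot|$ be the graph distance on $\mathbb Z^2$ and $D(y,r)=\{z:|z-y|\le r\}$ the diamond of radius $r$. Let $B(y,r)=y+[-r,r]^2$ and $B(r)=B(0,r)$. Each site is independently a seed with probability $p\in(0,1)$, and $q=1-p$. Independent labels $U(y,k)$, uniform on $(0,1)$, fix the order within sweep $k\ge1$. Put
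\[
t(y,k)=k-1+U(y,k),\qquad t(y,0)=0 .
\]
Every seed starts as a diamond of radius 0. At time $t(y,k)$ the diamond at $y$ gains one layer, unless it is adjacent to another diamond, in which case it has stopped for good. This is the rule of \cite{T1,T2}, called rhombic growth in \cite{Melchert}. We write $X$ for the seeds and labels. Positive constants $c,C$ may depend on $p$.

A \emph{final state} is a choice of radii $r_y$ for the seeds such that:
\begin{itemize}
\item the diamonds $D(y,r_y)$ are disjoint;
\item each seed $y$ has a \emph{stopper}, that is, a seed $y'$ with $|y-y'|=r_y+r_{y'}+1$ and $t(y',r_{y'})<t(y,r_y+1)$.
\end{itemize}
In particular $r_{y'}\le r_y+1$. With finitely many seeds, at least two, the growth ends in a final state. Each radius is bounded by the distance to the nearest other seed, so a subsequential limit gives a final state on the whole lattice.

\begin{lemma}\label{calm}
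For each site $z$ and $\ell\ge1$ there is an event ``$z$ is $\ell$-calm'', determined by $X$ in $D(z,10\ell)$, with the following properties. On this event, the diamond covering $z$, or its absence, is the same in all final states of all configurations that agree with $X$ in $D(z,10\ell)$, and its radius is less than $\ell$. For every $\lambda$ the event fails with probability at most $C_\lambda e^{-\lambda\ell}$, locally uniformly in $p$.
\end{lemma}

\begin{proof}
A \emph{chain} consists of distinct sites $y_0,\dots,y_m$ and integers $k_0\ge\dots\ge k_m\ge1$ such that:
\begin{itemize}
\item $|y_i-y_{i+1}|\le2k_i$, and the times $t(y_i,k_i)$ strictly decrease;
\item the sets $D(y_i,k_i)\setminus\{y_i\}$ contain no seed, and those with indices of equal parity are disjoint.
\end{itemize}
Its weight is $\sum k_i$. Step $i$ has at most $13k_i^2$ choices. The second condition has probability at most $q^{\sum k_i^2}$, by using the parity class of larger area. If $n$ terms share a value of $k$, their labels are correctly ordered with probability $1/n!$. Summing over the chains from a fixed site,
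\[
\EE\sum e^{\lambda\sum k_i}\le\prod_{k\ge1}\sum_{n\ge0}\frac{(13k^2q^{k^2}e^{\lambda k})^n}{n!}<\infty .
\]
Call $z$ calm if every diamond of radius $\ell$ in $D(z,10\ell)$ contains at least two seeds, and no chain of weight in $[\ell,2\ell)$ starts in $D(z,\ell)$. The probability bound follows. The first condition forces all diamonds that cover $z$, or are centered in $D(z,9\ell)$, to have radius less than $\ell$.

Compare two final states $r,r'$ as in the statement. For a seed where they differ, put $k(y)=\min(r_y,r'_y)+1$. Suppose $r_y<r'_y$, and let $y'$ be a stopper of $y$ in the first state, lying where the configurations agree. Disjointness in the second state gives $r'_{y'}<r_{y'}$. Hence $k(y')\le r_{y'}\le k(y)$, $t(y',k(y'))<t(y,k(y))$ and $|y-y'|\le2k(y)$. Repeat with the two states exchanged. The sets $D(y_i,k(y_i))$ lie alternately in diamonds of the two states, so we obtain a chain. A disagreement at $z$ thus gives a chain from $D(z,\ell)$, which can be continued inside $D(z,5\ell)$ until its weight lies in $[\ell,2\ell)$. This contradicts calmness.
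\end{proof}

The final state is therefore almost surely unique, also after finitely many seeds are added or removed. Its occupied set $\eta$ has the symmetries of the lattice in law. Let $\eta^\ell$ be the set of occupied $\ell$-calm sites. Whether $z\in\eta^\ell$ depends only on $X$ in $D(z,10\ell)$, and for finite $H$,
\begin{equation}\label{local}
\PP(\eta\ne\eta^\ell\text{ on }H)\le C_\lambda|H|e^{-\lambda\ell}.
\end{equation}
In particular, probabilities of local events are continuous in $p$.

To \emph{freeze} a diamond of positive radius is to put a seed on each of its sites. This changes neither $\eta$ nor the other radii. Indeed, the new seeds stop one another, and they serve as stoppers wherever the old diamond did.

\section{Finite Size Scaling}

We call occupied and vacant the two \emph{colors}. Occupied paths use nearest neighbor steps, and vacant paths may also use diagonal steps. Split the boundary of a rectangle into four arcs with common endpoints. By duality \cite{Kesten}, either an occupied path joins one pair of opposite arcs or a vacant path joins the other pair, and not both.

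Let $\pi(n)$ be the probability of an occupied path from 0 to the boundary of $B(n)$, so that $P_\infty=\lim\pi(n)$. We call $p$ \emph{subcritical} if $\pi(n)$ decays exponentially, \emph{supercritical} if its vacant analogue does, and \emph{critical} otherwise.

For a given color, let $h(m,n)$ be the probability of a left--right crossing of $[0,m]\times[0,n]$, and let $g(n)=h(\lceil3n/2\rceil,n)$. A \emph{frame} at scale $n$ is present if the four $4n\times n$ rectangles between $B(n)$ and $B(2n)$ are crossed lengthwise in that color.

\begin{lemma}\label{criterion}
There are $\delta\in(0,1)$ and a locally bounded $n_0(p)$ with the following property. If $g(n)>1-\delta$ for one color and some $n\ge n_0(p)$, then the probability that a path of the other color from 0 reaches distance $r$ decays exponentially in $r$, uniformly in a neighborhood of $p$.
\end{lemma}

\begin{proof}
Call $z\in n\mathbb Z^2$ blocked if it is surrounded by a frame at scale $n$ and all sites of $B(z,2n)$ are $n$-calm. This event depends on $X$ in $B(z,12n)$. A bounded number of the crossings counted by $g(n)$ make a frame, so the event fails with probability at most $C\delta$, with $C$ absolute, if $n_0$ is large. The same holds near $p$, by continuity. A long path of the other color follows a connected set of unblocked points. For small $\delta$, the Peierls argument for finite range dependence applies.
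\end{proof}

Consider the clusters of $\eta\cap[0,L)^2$, and let $S_1$ be the size of the largest. Put $P_{max}(L)=L^{-2}\EE S_1$ and $S(L)=L^{-2}\EE\sum'|\mathcal C|^2$, where the sum omits one largest cluster. Finite size scaling defines the exponents at $p_c$ by
\begin{equation}\label{fss}
P_{max}=L^{-\beta/\nu+o(1)},\qquad d_f=2-\beta/\nu,\qquad S=L^{\gamma/\nu+o(1)} .
\end{equation}
It defines $\nu$ by requiring that the occupied crossing probability of the box at $p=p_c+xL^{-1/\nu}$ tend to a nonconstant function of $x$.

\section{Results and Discussion}

\begin{theorem}\label{main}
(a) The subcritical and the supercritical concentrations form disjoint open sets. Every $p>6/7$ is supercritical. For all small $p$ we have $\pi(n)\le Ce^{-cn\sqrt p}$, with absolute constants. The critical concentrations thus form a nonempty compact subset of $(0,1)$.

(b) $P_\infty$ is continuous on $(0,1)$. It is positive exactly at the supercritical concentrations.

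(c) Let $p_c$ be critical. For every integer $k\ge1$ there is $c_k>0$ such that $c_k\le h(kn,n)\le1-c_k$ at $p_c$, for both colors and all large $n$. Moreover $c/n\le\pi(n)\le Cn^{-c}$ at $p_c$, and $P_\infty(p)\le C|p-p_c|^c$.
\end{theorem}

\begin{theorem}\label{exponents}
Let $p_c$ be critical, and suppose that $P_{max}(L)=L^{-b+o(1)}$ at $p_c$. Then $0<b\le1$ and $S(L)=L^{2-2b+o(1)}$. For $p$ near $p_c$, the crossing probabilities of the box at $p$ and at $p_c$ differ by at most $|p-p_c|L^{1-b/2+o(1)}+o(1)$. Hence
\[
1\le d_f<2,\qquad \gamma/\nu+2\beta/\nu=2,\qquad\text{and, if $\nu$ exists,}\quad \nu\ge2/d_f>1 .
\]
\end{theorem}

A \emph{crossing event} says that an occupied path inside a lattice rectangle joins two given subsets of its boundary. By duality, a vacant crossing between two boundary arcs is the complement of such an event.

\begin{theorem}\label{fkg}
For every $p\in(0,1)$ and $N\ge1$ there is $K<\infty$ with the following property. If $A$ and $B$ are both increasing, or both decreasing, Boolean functions of at most $N$ crossing events, then
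\[
\PP(A\cap B)\ge[\PP(A)\PP(B)]^K .
\]
\end{theorem}

\subsection{Low concentrations}

We begin with the bound for small $p$. It uses the descending chains of the lilypond model \cite{HM,DL}, together with a bound on the accidental contacts that the lattice allows.

Fix a large $M$, and put $n=\lceil Mp^{-1/2}\rceil$, $a=\lceil M^{1/5}p^{-1/2}\rceil$ and $k=\lceil M^{3/5}\rceil$. Consider two conditions.
\begin{enumerate}
\item[(i)] Every diamond of radius $a$ in $B(4n)$ contains at least two seeds.
\item[(ii)] $B(3n)$ contains no sequence of $k+1$ distinct seeds whose successive distances are nonincreasing and at most $2a$.
\end{enumerate}
For small $p$, (i) fails with probability at most $CM^2e^{-cM^{2/5}}$, by covering with boxes of side of order $a$. The expected number of sequences in (ii) is at most $CM^2[8pa(2a+k)]^k/k!$. Both bounds tend to 0 as $M\to\infty$, uniformly for $p\le p_0(M)$.

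From each seed, point to the adjacent diamond of smallest radius, breaking ties lexicographically. Follow the pointers $y_0,y_1,\dots$. Since $y_i$ is a candidate for the pointer of $y_{i+1}$, the seed $y_{i+2}$ is no later than $y_i$ in this order. So the distances $d_i=r_{y_i}+r_{y_{i+1}}+1$ are nonincreasing, and every cycle has length two.

Under (i) and (ii), a sequence started from a diamond meeting $B(2n)$ stays in $B(3n)$ and consists of at most $k$ distinct seeds, ending in a two-cycle. The two radii in the cycle differ by at most 1, since each seed has a stopper. From $r_{y_i}=d_i-1-r_{y_{i+1}}$ we see that $r_{y_0}$ is one of at most two numbers determined by the shape of the sequence. We add a third condition.
\begin{enumerate}
\item[(iii)] $B(3n)$ contains no two disjoint sequences of at most $k$ distinct seeds whose first terms are at distance $r+r'+1\le2a$, where $r,r'$ are numbers obtained in this way from their shapes.
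\end{enumerate}
Given the first sequence and the shape of the second, the second has only $O(a)$ possible positions. So (iii) fails with probability at most $\sum_{j\le2k}Cj(Cpn^2)^{j-1}pa\le C(M)\sqrt p$.

Under (i)--(iii), adjacent diamonds meeting $B(2n)$ lead to the same two-cycle. An occupied path in $B(2n)$ then has diameter $O(ak)<n$. The conditions depend only on the seeds in $B(4n)$. Taking $M$ large and then $p$ small, the Peierls argument on $n\mathbb Z^2$ gives $\pi(r)\le Ce^{-cr\sqrt p}$.

\subsection{The correlation inequality}

To prove Theorem~\ref{fkg} we isolate independent variables on which $\eta$ depends monotonically. We then show that their influences control the influences of all the other variables. Local comparisons of pivotal probabilities go back to \cite{AG}, and conditional influences were used in a related way in \cite{AGMT}.

\emph{Switches.} Partition $\mathbb Z^2$ into the \emph{tiles} $\{(2i,j),(2i+1,j)\}$. Mark each tile independently with probability $1/2$, and include the marks in $X$. A seed is \emph{anchored} if it has a neighboring seed in its own tile or in an unmarked tile. A tile is \emph{active} if:
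\begin{itemize}
\item it is marked and holds either two seeds or none;
\item no diamond of positive radius meets it or is adjacent to it;
\item every seed adjacent to it is anchored.
\end{itemize}

Filling or emptying an active tile changes $\eta$ only on that tile. Indeed, two new seeds stop each other and overlap nothing, and a seed that loses a stopper is still stopped by its anchor. The set of active tiles is also unchanged, since a seed in an active tile anchors only its partner and is anchored by it. Thus, given everything else, the active tiles are independently full with probability $\rho=p^2/(p^2+q^2)$.

Let $\sigma_T$ be independent Bernoulli($\rho$) variables. Let $\tilde\eta(X,\sigma)$ be $\eta$ with each active tile $T$ filled or emptied according to $\sigma_T$. It has the law of $\eta$ and is increasing in $\sigma$. Put $\phi_A(X)=\PP_\sigma(\tilde\eta\in A)$. The Harris inequality in $\sigma$ gives
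\begin{equation}\label{harris}
\PP(A\cap B)\ge\EE[\phi_A(X)\phi_B(X)].
\end{equation}

Let $I_A(X,T)$ be the $\sigma$-probability that changing $\sigma_T$ changes whether $\tilde\eta\in A$. We recall the level-one inequality \cite{Talagrand},
\begin{equation}\label{levelone}
\sum_TI_A(X,T)^2\le C\phi_A^2\log(1/\phi_A).
\end{equation}
To see it, let $Z=\sum_Tu_T(\sigma_T-\rho)$ with $\sum u_T^2=1$. The inequalities of Hoeffding and Jensen give $\EE_\sigma[Z\mid A]^2\le\frac12\log(1/\phi_A)$. By monotonicity, $\EE_\sigma[1_AZ]=\pm\rho(1-\rho)\sum u_TI_A(X,T)$. Optimizing over $u$ gives (\ref{levelone}).

\emph{Interpolation.} Obtain $X'$ from $X$ by resampling the variables of each tile independently with probability $s$. Put
\[
F(s)=\EE[\phi_A(X)\phi_B(X')].
\]
Fix a tile $T$ and condition it not to be resampled. Obtain $X^T$ and $X'^T$ by replacing its variables, in both configurations, by the same fresh sample. Let $\sigma'$ be an independent copy of $\sigma$. Let $\mathrm{Piv}_T$ be the event that $A$ holds for exactly one of $\tilde\eta(X,\sigma)$, $\tilde\eta(X^T,\sigma)$, and $B$ holds for exactly one of $\tilde\eta(X',\sigma')$, $\tilde\eta(X'^T,\sigma')$.

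The Efron--Stein expansion writes $F(s)=\sum_J(1-s)^{|J|}\EE[(\phi_A)_J(\phi_B)_J]$, over finite sets $J$ of tiles. So $F$ is continuous, and for $s>0$,
\begin{equation}\label{deriv}
|F'(s)|=\frac12\Big|\sum_T\EE\big[(\phi_A(X)-\phi_A(X^T))(\phi_B(X')-\phi_B(X'^T))\big]\Big|\le\sum_T\PP(\mathrm{Piv}_T).
\end{equation}

\begin{lemma}\label{surgery}
There are $s_0>0$ and $C$, depending only on $p$ and $N$, such that for $s\le s_0$,
\[
\PP(\mathrm{Piv}_T)\le C\sum_{T_1,T_2}e^{-d(T,T_1)-d(T,T_2)}\,\EE[I_A(X,T_1)I_B(X',T_2)],
\]
where $d$ is the distance between tiles.
\end{lemma}

\begin{proof}
We enclose the effect of $T$ in a region $V$, and then rebuild $V$ so that switches control all connections through it. Until the last paragraph, constants $C$ depend only on $p$ and $N$.

\emph{Step 1: good blocks.} Let $R$ be a large multiple of 10. For $v\in\mathbb Z^2$ write $B_v(j)=B(Rv,jR)$. Call the block $v$ \emph{good} if:
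\begin{enumerate}
\item[(i)] $B_v(4)$ meets neither $T$ nor a resampled tile;
\item[(ii)] all sites of $B_v(3)$ are $R/10$-calm in $X$;
\item[(iii)] $\sum(r_y+1)^3\le MR^2$, the sum being over the diamonds of $X$ that meet $B_v(3)$.
\end{enumerate}
Goodness depends only on the variables in $B_v(4)$. For good $v$, the four configurations $X,X^T,X',X'^T$ have the same seeds, marks and diamonds in $B_v(3)$.

We now choose $M$. A given family of disjoint diamonds belongs to the final state with probability at most $\prod q^{2r^2}$. So a diamond of radius $r>R^{2/3}$ meets $B_v(3)$ with probability at most $e^{-cR^{4/3}}$. For $r\le R^{2/3}$ put $u_r=\varepsilon(r+1)^3R^{-2/3}$, with $\varepsilon=\varepsilon(p)$ so small that $u_r\le1+r^2\log(1/q)$. Expanding the product over the remaining diamonds that meet $B_v(3)$ gives
\[
\EE\prod_ye^{u_{r_y}}\le\prod_{y,r}\big[1+(e^{u_r}-1)q^{2r^2}\big]\le e^{C\varepsilon R^{4/3}} .
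\]
With $M=C+1$, condition (iii) fails with probability at most $2e^{-cR^{4/3}}$.

Given any $\lambda$, we can therefore take $R$ large, and then $s_0$ small, so that every block is bad with probability at most $e^{-\lambda R}$, apart from at most 100 blocks near $T$. Blocks at $\ell^\infty$ distance at least 9 are independent. Hence $m$ given blocks are all bad with probability at most
\begin{equation}\label{bad}
e^{-\lambda R(m-100)/289}.
\end{equation}

\emph{Step 2: the region.} Call blocks neighbors if their $\ell^\infty$ distance is at most 4. Let $\mathcal K$ be the cluster of bad blocks containing a block nearest to $T$. It is almost surely finite; put $m=|\mathcal K|$. For $v$ in $\mathcal K$ or neighboring it, choose a union of tiles
\[
Q_v=Rv+[-j,j+1]\times[-j,j],\qquad j\text{ even},\quad R\le j\le2R .
\]
For $v\in\mathcal K$ take $j=R$. The other blocks are good. For these, choose $j$ so that the diamonds within distance 20 of the boundary of $Q_v$ have total area at most $CR$. Such a $j$ exists by (iii) and averaging, since a diamond of radius $r$ is counted for $O(r+1)$ values of $j$.

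Let $V=\bigcup Q_v$. It contains $B_v(5)$ for every $v\in\mathcal K$, so its boundary lies on boundaries of good boxes. The \emph{collar} is the set of sites within distance 10 of the boundary of $V$. The diamonds meeting the collar have total area at most $CmR$. Within distance 10 of them and of the collar, the four configurations have the same seeds, marks, diamonds and active tiles.

Let $W\subset V$ be the union of the tiles that meet one of the following sets, where $\Omega$ runs over the rectangles defining $A$ and $B$:
\begin{itemize}
\item the boundary of a rectangle $Q_v$ or $Q_v\cap\Omega$;
\item for each pair of rectangles $Q_v\cap\Omega$, $Q_{v'}\cap\Omega$ that meet or are adjacent, a fixed path of length $O(R)$ in their union joining their boundaries.
\end{itemize}
Then $|W|\le CmR$, and $W$ contains the boundary of $V$ and all sites of $V$ on the boundary of any $\Omega$. Moreover:
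\begin{quote}
($*$) A path in $V\cap\Omega$, each of whose ends lies on the boundary of $V$ or of $\Omega$, can be replaced by a path in $W\cap\Omega$ with the same ends.
\end{quote}
Indeed, each end lies on the boundary of some $Q_v\cap\Omega$, and the boundaries of the successive rectangles visited are joined in $W\cap\Omega$. Let $Y$ be the union of the tiles of $V\setminus W$ adjacent to $W$.

\emph{Step 3: the modification.} We make the same changes in all four configurations. First freeze every diamond of positive radius that meets the collar. Each seed outside $V$ and within distance 8 of $V$ now has radius 0 and a neighboring seed.

Call a tile outside $V$ \emph{firm} if it was originally inactive. Call a seed in a firm tile, within distance 5 of $V$, \emph{loose} if it has no neighboring seed in a firm tile. A loose seed is adjacent to $V$. For otherwise it has a neighboring seed in an originally active tile. It is then an original seed and was anchored, and its anchor, lying in no firm tile, lies in $V$.

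Let $G$ be the union of $W$ and the tiles containing loose seeds. Each of the latter tiles contains just one seed. Now make these changes:
\begin{itemize}
\item unmark the firm tiles within distance 6 of $V$;
\item empty and mark the tiles of $G$;
\item fill and unmark the tiles of $Y$.
\end{itemize}
The other variables in $V$ may take any values.

Every remaining seed outside $V$ and within distance 4 of $V$ is now anchored. If it lies in an originally active tile, its partner anchors it. Otherwise it is not loose, so it has a neighboring seed in a firm tile; that neighbor is not loose either, and its tile is now unmarked.

We obtain the new final state as follows. Outside $V\cup G$, keep the radii obtained after freezing. Any seed that lost a stopper has radius 0 and is anchored. In $V\setminus W$, run the growth separately. Diamonds of positive radius there are confined by $Y$ and are not adjacent to $W$.

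It follows that every tile of $G$ is active, and that every originally active tile outside $V$ remains active. A firm tile outside $G$ can become active only within distance 3 of the collar or of a frozen diamond. On all firm tiles outside $G$ in that range, set $\sigma$ and $\sigma'$ equal to the original occupation of the tile's left site. Then, in each of the four cases, $\tilde\eta$ is unchanged outside $V\cup G$. Since $X$ and $X^T$ differ only inside $V$, this also shows that the original sets $\tilde\eta(X,\sigma)$ and $\tilde\eta(X^T,\sigma)$ agree outside $V\cup G$. The same holds for the primed pair.

Suppose $\sigma=0$ on $G$. A crossing starts on the boundary of its rectangle, so it starts outside $V$ and cannot enter $G$. It is therefore present in both original sets. Suppose instead that $\sigma=1$ on $G$. By ($*$), every crossing event that held in either original set now holds. On $\mathrm{Piv}_T$, monotonicity thus implies that switching all of $G$ from 0 to 1 changes the truth of $A$ in the first copy and of $B$ in the second.

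\emph{Step 4: counting.} A \emph{plan} $\Pi$ records $\mathcal K$, the boxes $Q_v$, the set $G$, and the prescribed seeds, marks and values of $\sigma,\sigma'$ on $W$, on $Y$ and outside $V$. Values are prescribed on at most $CmR$ tiles, which form connected sets attached to $W$. Counting lattice animals, there are at most $e^{CmR}$ plans with $|\mathcal K|=m$.

Let $E_\Pi$ be the event that, once the prescribed values are written in, the following holds for almost all values of the other variables in $V$: all tiles of $G$ are active in both copies, and switching $G$ has the effect just described. This event depends only on unprescribed variables outside $V$. The badness of $\mathcal K$ depends only on variables inside $V$. So $\mathrm{Piv}_T$ occurs with plan $\Pi$ with probability at most $\PP(E_\Pi)$ times (\ref{bad}).

The prescribed seeds and marks are the same in $X$ and $X'$. Given the labels, the set of resampled tiles and all unprescribed variables, the prescribed values therefore occur with probability at least $e^{-CmR}$, uniformly in $s$. When they occur together with $E_\Pi$, switch on the tiles of $G$ one at a time. In each copy, one of these steps changes the event. The corresponding patterns of $\sigma,\sigma'$ on $G$ have probability at least $e^{-CmR}$. Hence
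\[
\PP(E_\Pi)\le e^{CmR}\sum_{T_1,T_2\subset G}\EE[I_A(X,T_1)I_B(X',T_2)].
\]
All of $G$ lies within distance $CmR$ of $T$. No constant $C$ above depends on $\lambda$ or $R$. Taking $\lambda$ large and summing over the plans proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fkg}]
We may assume $\PP(A)\PP(B)>0$. Reverse hypercontractivity \cite{MOS}, with the reverse H\"older inequality, says that for nonnegative functions on any product space,
\[
\EE[f_1(X)f_2(X')]\ge(\EE f_1^a)^{1/a}(\EE f_2^a)^{1/a},\qquad a=1-\sqrt{1-s}.
\]
(It is stated there for finite spaces, and extends to bounded functions here by martingale approximation.) Since $0\le\phi\le1$, this gives $F(s)\ge[\PP(A)\PP(B)]^{1/a}>0$ for $s>0$.

Put $\Phi=\phi_A(X)\phi_B(X')$. For $0<s\le s_0$, combine (\ref{deriv}), Lemma~\ref{surgery}, Young's convolution inequality and (\ref{levelone}):
\[
|F'(s)|\le C\,\EE\big[\|I_A(X,\cdot)\|_2\|I_B(X',\cdot)\|_2\big]\le C\,\EE[\Phi\log(1/\Phi)]\le CF\log(1/F).
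\]
The last step is Jensen's inequality. Integrating gives $\log(1/F(0))\le e^{Cs_0}\log(1/F(s_0))$. The lower bound on $F(s_0)$ and (\ref{harris}) finish the proof.
\end{proof}

\subsection{Crossing probabilities at criticality}

Fix a critical $p_c$. By Lemma~\ref{criterion},
\begin{equation}\label{upper}
g(n)\le1-\delta\qquad\text{for both colors and all }n\ge n_0 .
\end{equation}
Call a scale $n$ \emph{$c$-good} for a color if $g(n)\ge c$. We adapt Tassion's argument \cite{Tassion} to treat the two colors together, using the duality between arms and bridges of \cite{KST}. Theorem~\ref{fkg} will be used whenever we intersect a bounded number of events of one color. We need two facts.

(G) If $h(\lceil5n/4\rceil,n)\ge c$, then $h(kn,n)$ and the probability of a frame at scale $n$ have positive lower bounds depending only on $c$, $k$ and $p_c$. This follows by gluing overlapping rectangles in the usual way.

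(I) Given $c,\varepsilon>0$, there is $J$ with the following property. If frames at $J$ scales, with successive ratios at least 8, each have probability at least $c$, then at least one is present with probability greater than $1-\varepsilon$. Indeed, replacing $\eta$ by $\eta^{\lceil n/100\rceil}$ at scale $n$ makes the frames at large scales independent. The errors (\ref{local}) have a small sum once the first few scales are dropped.

\begin{lemma}\label{renew}
There is $c_0>0$ such that, for every $c>0$, some $C(c)$ has the following property. If $w$ is $c$-good for both colors, then a scale in $[2w,C(c)w]$ is $c_0$-good for one color.
\end{lemma}

\begin{proof}
Let $J=J(c)$ be a large multiple of 8. For $1\le j\le J$ put $n_j=8^jw$ and $\Sigma_j=[-n_j,n_j]\times[0,2n_j]$. By duality and symmetry, some color crosses $\Sigma_j$ with probability at least $1/2$. Fix a color that does so for a set $\mathcal J$ of at least $J/2$ indices.

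For $j\in\mathcal J$, let $\alpha_j$ be the least integer $\alpha\ge0$ such that a vertical crossing of $\Sigma_j$ starts in $[-\alpha,\alpha]\times\{0\}$ with probability at least $1/4$. By minimality and reflection, one starts at abscissa $x\ge\alpha_j$ with probability at least $1/8$. Intersect this event with its three reflections and with a horizontal crossing. With probability at least $c_1>0$, one cluster of $\Sigma_j$ then meets both the top and the bottom side, each at points with $x\le-\alpha_j$ and with $x\ge\alpha_j$. Call this an X.

Suppose first that $\alpha_j\le1000\alpha_i$ for some $i<j$ in $\mathcal J$. For some $|u|\le n_j$, a vertical crossing of $\Sigma_j$ starts in $[u-\alpha_i,u+\alpha_i]\times\{0\}$ with probability at least $1/4004$. Intersect this event with its reflection in the line of height $n_i$, and with an X in $(u,0)+\Sigma_i$. Each of the two crossings starts between two feet of the X and leaves its square, so both join the X. Together they cross a rectangle of height at least $15n_j/4$ and width at most $5n_j/2$. So $5n_j/2$ is good, with a constant independent of $c$.

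Otherwise $\alpha_j$ grows by a factor above 1000 at each step of $\mathcal J$. Since $\alpha_j\le8^Jw$ and $1000^{3/8}>8$, the first $J/8$ indices of $\mathcal J$ have $\alpha_j\le w$. For such an index, a crossing of $\Sigma_j$ from $[-w,w]\times\{0\}$ and one of its mirror image below the axis both exist with probability at least $c_2>0$. Here $c_2$ is independent of $c$. A frame at scale $w$ joins the two crossings. By (G), frames at the scales $2n_j$ therefore have probability bounded below in terms of $c$.

Let $j$ be the last of these indices. By (I), for $J$ large, one of the earlier frames is present with probability at least $1-c_2/2$. It too joins the two crossings at index $j$. So $2n_j$ is $c_2/2$-good.
\end{proof}

\begin{lemma}\label{other}
For every $c>0$ there are $c'>0$ and $C$ with the following property. If $w\ge n_0$ is $c$-good for one color, then a scale in $[w,Cw]$ is $c'$-good for the other.
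\end{lemma}

\begin{proof}
Put $n_j=8^jw$ for $1\le j\le J$. Let $E_j$ be the event that the first color crosses $\Omega_j=[-5n_j/4,5n_j/4]\times[0,2n_j]$ from $[-w,w]\times\{0\}$ to the top.

Suppose that $\PP(E_j)\ge1-\delta/4$ for all $j$. Joining $E_j$ to its mirror image by a frame at scale $w$, and using (G), we bound below the probability of a frame at each scale $5n_j/2$, in terms of $c$. For $J=J(c)$ large, (I) gives such a frame with $j<J$ with probability greater than $1-\delta/2$. It joins $E_J$ to its mirror image. Hence $g(5n_J/2)>1-\delta$, contradicting (\ref{upper}).

So $\PP(E_j^c)>\delta/4$ for some $j$. By duality and reflection, the second color realizes one of the following in $\Omega_j$ with probability at least $\delta/16$:
\begin{itemize}
\item a path from the left side to the right side;
\item a path from the left side to the bottom at $x\ge w$;
\item an arch from the bottom at $x\le-w$ to the bottom at $x\ge w$.
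\end{itemize}
In the first case (G) applies. In the second, this event and its mirror image give two paths that cross, which leads back to the first case.

In the third case, intersect the translates of the event by $(iw,0)$, $0\le i\le3n_j/w$. Every point of $[0,3n_j]$ then lies strictly between the feet of an arch. Among the arches over 0, choose one whose right foot is farthest. If that foot is in $[0,3n_j]$, choose an arch over it in the same way. By maximality the feet of the two arches interlace, so the arches are joined. Continuing, we obtain a left--right crossing of $[0,3n_j]\times[0,2n_j]$. In all cases $2n_j$ is $c'$-good.
\end{proof}

The scale $n_0$ is $c$-good for both colors with some $c>0$: fill a rectangle with seeds, or leave it empty inside a circuit of seeds. Starting from any scale $w\ge n_0$ that is good for both colors, Lemmas~\ref{renew} and \ref{other} and (G) produce a scale at least $2w$ that is $c_*$-good for both. The constant $c_*$ depends only on $c_0$ and $p_c$. Iterating, we get a sequence of such scales with bounded ratios. By (G), $h(kn,n)\ge c_k$ for both colors and all large $n$. The upper bound follows by duality.

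\subsection{Continuity of the order parameter}

We complete the proof of Theorem~\ref{main}. If $p$ is subcritical, then $g(n)\to1$ for the vacant color, and Lemma~\ref{criterion} shows that a neighborhood of $p$ is subcritical. In the same way, a neighborhood of a supercritical $p$ is supercritical, with uniform constants.

At a supercritical $p$, vacant circuits of diameter at least $n$ around the origin have exponentially small probability. Every finite cluster is surrounded by a vacant circuit. So $P_\infty>0$, and $\pi(n)\to P_\infty$ uniformly near $p$. In particular $p$ is not subcritical, and $P_\infty$ is continuous at $p$. Vacant sites are not seeds, so counting paths shows that $q<1/7$ is supercritical. Together with the bound for low concentrations, this proves (a).

At a critical $p_c$, a crossing of an $n\times n$ square starts at one of $n+1$ sites, so $\pi(n)\ge c/n$. Vacant frames at the scales $8^j$ between $\sqrt n$ and $n/3$ each have probability at least $c$. They are independent up to the errors (\ref{local}), so $\pi(n)\le Cn^{-c}$.

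The laws of the seeds in $B(11n)$ at $p$ and at $p_c$ differ by at most $Cn|p-p_c|$ in total variation. By (\ref{local}), for $p$ near $p_c$,
\[
P_\infty(p)\le Cn^{-c}+Cn|p-p_c|+Ce^{-n}.
\]
Taking $n$ of order $|p-p_c|^{-1/2}$ proves (c), and shows that $P_\infty$ vanishes and is continuous at $p_c$. Since $P_\infty=0$ on the open subcritical set, (b) follows.

\subsection{Critical exponents}

We prove Theorem~\ref{exponents}. As in independent percolation \cite{BCKS}, hyperscaling follows from a bound on the number of crossing clusters. Work at $p_c$ with $\ell=\lceil\log L\rceil$. Then $\eta=\eta^\ell$ in the box except with probability $O(L^{-10})$.

A site in the central square of side $L/3$ that is connected to distance $L$ lies in a cluster of the box that crosses one of four $L\times L/3$ rectangles the short way. Disjoint crossings of a rectangle are linearly ordered. Keeping every $(20\ell+1)$th one, we get crossings at mutual distance greater than $20\ell$. As crossings of $\eta^\ell$, these are witnessed by disjoint sets of the variables $X$.

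The van den Berg--Kesten--Reimer inequality bounds the probability that $k$ events occur with disjoint witnesses by the product of their probabilities \cite{Reimer,AGH}. One such crossing has probability at most $1-c$, by Theorem~\ref{main}(c). Taking $k=C\log L$, there are at most $C\log^2L$ such clusters except with probability $O(L^{-10})$. Since $\pi(L)\ge c/L$, we conclude that
\begin{equation}\label{pmax}
P_{max}(L)\ge c\,\pi(L)/\log^2L .
\end{equation}
Thus $b\le1$ and $\pi(k)\le k^{-b+o(1)}$.

If two sites at $\ell^\infty$ distance $d$ are connected, each is connected to distance $d/5$. By (\ref{local}) this has probability at most $\pi(\lfloor d/5\rfloor)^2+Ce^{-d}$. Summing over pairs of sites,
\begin{equation}\label{chi}
\EE S_1^2\le\EE\sum_{\mathcal C}|\mathcal C|^2\le CL^2\sum_{k=0}^L(k+1)\pi(k)^2\le L^{4-2b+o(1)} .
\end{equation}
This gives $S(L)\le L^{2-2b+o(1)}$. Inserting $\pi(k)\le Ck^{-c}$ in (\ref{chi}) instead gives $b>0$.

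For the lower bound, (\ref{chi}) and the Paley--Zygmund inequality give $\PP(S_1\ge\frac12\EE S_1)\ge L^{-o(1)}$. Cut the box into five vertical strips. Apply this estimate in a square of the first strip and in a square of the fifth, and ask for a vacant vertical crossing of the third. By (\ref{local}) the three events are independent up to an error $O(L^{-10})$. So, with probability at least $L^{-o(1)}$, the box has two distinct clusters of size at least $L^{2-b-o(1)}$. Hence $S(L)\ge L^{2-2b-o(1)}$.

For the last assertion we use the entropy method of Dewan and Muirhead \cite{DM}, which refines the bound $\nu\ge1$ of \cite{CCFS}. Reveal all labels, and explore the clusters of $\eta^\ell$ attached to the left side of the box. This decides whether $\eta^\ell$ crosses the box. A seed variable is read only if it is within distance $10\ell+1$ of that side or of a site connected to it. At $p_c$, the mean number of variables read is at most
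\[
C\ell^2L\Big(1+\sum_{k\le L}\pi(k)\Big)\le L^{2-b+o(1)} .
\]
By the chain rule, the relative entropy of the exploration at $p_c$ with respect to that at $p$ is at most $C(p-p_c)^2$ times this mean. Pinsker's inequality and (\ref{local}) give the stated bound on the crossing probabilities. If $1/\nu>1-b/2$, the limit at $p=p_c+xL^{-1/\nu}$ cannot depend on $x$. So $1/\nu\le1-b/2=d_f/2$, which completes the proof.

Table~\ref{tab} compares these results with the simulations. The values of \cite{T2} give $\gamma/\nu+2\beta/\nu=2.04$, so they cannot both be exact for the quantities (\ref{fss}). The discrepancy is small, and does not by itself decide the universality class. The values of \cite{Melchert} satisfy all our relations within their errors.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
Quantity & Ref.~\cite{T2} & Ref.~\cite{Melchert} & Standard percolation & Theorem~\ref{exponents}\\
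\hline
$\beta/\nu$ & 0.206 & 0.105(11) & $5/48$ & in $(0,1]$\\
\hline
$\gamma/\nu$ & 1.63 & 1.785(8) & $43/24$ & $=2-2\beta/\nu$\\
\hline
$\nu$ & 1.17 & 1.33(3) & $4/3$ & $\ge2/d_f>1$\\
\hline
\end{tabular}
\caption{\label{tab}Published estimates for the growing clusters model, the standard values, and the relations proved here. The last column assumes that $P_{max}$ has an exponent and, in the last row, that $\nu$ exists.}
\end{table}

\section{Conclusions}

We have proved that the growing clusters model on the square lattice has a percolation transition, and that every transition in $0<p<1$ is continuous. Small concentrations are subcritical, with correlation length $O(p^{-1/2})$. At a critical concentration, both colors cross rectangles of fixed shape with probabilities bounded away from 0 and 1, and connection probabilities lie between two power laws. These statements need no scaling hypothesis. The single assumption that the largest cluster has a fractal dimension then gives the existence of $\gamma/\nu$ and the hyperscaling relation. It remains open to prove that the critical concentration is unique, and that the exponents exist and take the standard values indicated by \cite{Melchert}.

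\end{document}
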